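# Schemes of arbitrary order that satisfy every entropy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For scalar conservation laws with an arbitrary smooth flux, in any dimension, we construct explicit, local, conservative schemes of arbitrarily high order that satisfy a fully discrete cell entropy inequality for every convex entropy. They are Runge–Kutta discontinuous Galerkin (RKDG) methods with two added damping terms. They use time steps proportional to the mesh size and need no mesh-dependent parameter. We prove the maximum principle, convergence to the Kruzhkov solution for all bounded data, an $L^1$ error bound $O(h^{1/4})$ for BV data, and error bounds of any prescribed order for smooth solutions. We also prove that second-order bound-preserving central-upwind schemes, even with the most dissipative minmod limiter, converge to a non-entropy solution of a Riemann problem with a polynomial flux.

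## 1. Introduction

Consider
$$U_t+\operatorname{div}f(U)=0,\qquad U(\cdot,0)=U_0. \tag{1}$$
Bound-preserving methods, such as the central-upwind schemes of Cui, Kurganov and Wu [4], keep the numerical solution in an invariant region. This alone does not give convergence to the physical solution [24]. That solution is characterized by the entropy inequalities for *all* convex entropies [9], which also imply the maximum principle. We ask whether a high-order scheme can satisfy this whole family exactly.

### Previous results

- Monotone schemes and E-schemes satisfy all the entropy inequalities, but are at most first-order accurate [6, 16, 17].
- Bouchut, Bourdarias and Perthame [1] obtained all the inequalities at second order in one dimension. They evaluate the entropy on a piecewise linear function rather than on cell averages. We know of no extension beyond second order.
- Semi-discrete DG satisfies the inequality for the square entropy [8]. Recent fully discrete methods enforce several prescribed entropies [14, 18], or a uniformly conditioned family of strongly convex entropies (Sun [20]).
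- Wei and Shu [23] construct semi-discrete DG methods with infinitely many inequalities for smooth, strictly convex entropies, and prove optimal error estimates for smooth solutions. Their convergence theorem for discontinuous solutions assumes a strictly convex flux and a uniform $L^\infty$ bound.
- For general fluxes, convergence and $h^{1/4}$ error bounds are known for finite volume methods with mesh-dependent limiting [2] and for implicit shock-capturing DG methods [7, 3]. There the Kruzhkov inequalities hold only up to error terms.
- For strictly convex fluxes in one dimension, various MUSCL schemes converge to the entropy solution [13, 12]. For nonconvex fluxes, Kurganov, Petrova and Popov [10] observed numerically that central-upwind schemes can fail with compressive limiters. The dissipative minmod limiter gave the entropy solution in their tests.

### New results

Theorems 1–3 give all the entropy inequalities, exactly and fully discretely, at every order, in every dimension and for every smooth flux. Convergence follows without any assumption on the numerical solution. Theorem 4 shows that the standard second-order schemes, minmod included, can converge to the wrong solution.

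As in [1], we avoid the first-order barrier by integrating the entropy of the whole piecewise polynomial. The new mechanism is that mixing on a patch absorbs any sufficiently small mean-zero error, for all convex entropies at once. We write the difference between an RKDG step and the exact evolution as a sum of such errors.

Several ingredients are borrowed. Comparison with the exact semigroup appears in [1, 23], convex decompositions in [25, 4], and jump-driven damping in [15]. The error estimates use the methods of Kuznetsov [11] and Strang [19].

We treat scalar equations on Cartesian meshes. The damping and CFL constants are not optimized, and we report no computations. Our global error estimate for smooth solutions needs a polynomial degree larger than the order obtained.

## 2. The scheme and the theorems

### 2.1 Setting

Let $f\in C^\infty(\mathbb R;\mathbb R^d)$, and pose (1) on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. After an affine normalization, the data take values in $[0,1]$. We may therefore assume that $f$ has compact support. Fix $\Lambda>\max_i\|f_i'\|_\infty$.

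We use these standard properties of the entropy semigroup $S_t$ [9]. It is an $L^1$ contraction, commutes with translations and preserves BV. Moreover, if $u\le u'$ on a cube, then $S_tu\le S_tu'$ on that cube shrunk by $\Lambda t$ on each side.

Divide the torus into cubes $K$ of side $h$ and centre $x_K$. Let $K\pm i$ denote the neighbours of $K$ in direction $i$. Let $X_h$ be the space of piecewise polynomials of total degree at most $r\ge1$, and let $\Pi$ be the $L^2$ projection onto it. Set $\Delta t=\lambda h$ and $t_n=n\Delta t$.

The usual DG operator $L_h:X_h\to X_h$ is defined by
$$\int_K L_h(v)\varphi=\int_K f(v)\cdot\nabla\varphi-\int_{\partial K}\hat f(v^-,v^+)\cdot n\,\varphi\qquad(\varphi\in X_h).$$
Here $v^\mp$ are the traces from the lower and upper sides of a face, and $\hat f$ is any consistent Lipschitz numerical flux. The cell and face integrals may be replaced by fixed quadrature rules exact for degree $2r$.

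Let $Z$ be one step of any explicit Runge–Kutta method of order at least $r+1$ for $v'=L_h(v)$. The cell averages satisfy
$$\overline{Z(u)}_K=\bar u_K-\lambda\sum_i(F_{K,i}-F_{K-i,i}),$$
where $F_{K,i}$ is the numerical flux averaged over the stages and over the face between $K$ and $K+i$.

Let $R$ be the larger of $4$ and the number of stages. Let $P_K$ be the cube of $(2R+1)^d$ cells centred at $K$, and assume $(2R+1)h<1$. Then $Z(u)|_K$ and the fluxes through the faces of $K$ depend only on $u|_{P_K}$.

### 2.2 The damping terms

For a cube $B$, let $\bar u_B$ be the mean of $u$ on $B$, and put
$$\omega(B)^2=\frac1{|B|}\int_B(u-\bar u_B)^2,\qquad \mathcal D_Bu=\mathbf 1_B(\bar u_B-u),\qquad \omega_K=\omega(P_K).$$
Fix an odd integer $k\ge3$, the target order. Fix either $\kappa=0$ or $\kappa=h^{k-1}$.

The first term is a very weak background mixing. With $B_\xi=\xi+[-2h,2h]^d$, define
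$$Mu=h^{-d}\int_{\mathbb T^d}\sigma(\xi)\,\mathcal D_{B_\xi}u\,d\xi,\qquad \sigma(\xi)=\lambda\big(\kappa+\omega(B_\xi)^{k-1}\big).$$
For $u\in X_h$, the function $Mu$ is a polynomial on each cell. Hence $\Pi Mu$ can be computed exactly with a bounded number of operations per cell.

The second term acts only where the solution is under-resolved. Let $q_K$ be the polynomial $u|_K$, extended to $\mathbb R^d$. Define
$$\rho_K=\max_{1\le|\alpha|\le r}\big|h^{|\alpha|}\partial^\alpha q_K(x_K)\big|^{1/|\alpha|},\qquad J_K=\Big(\frac1{|P_K|}\int_{P_K}(u-q_K)^2\Big)^{1/2}+\rho_K^{r+1},$$
and $\theta_K=\kappa+\omega_K^{k-1}$.

Call $K$ *resolved* if $J_K\le\lambda^2\theta_K\omega_K$. This includes the case $\omega_K=0$. For a constant $A\ge1$, set
$$\tau_K=\begin{cases}0,&K\text{ resolved},\\ A\big(\min\{\lambda,J_K/\omega_K\}+\lambda\theta_K\big),&\text{otherwise}.\end{cases}$$
With all coefficients evaluated at $u^n$, the scheme is
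$$\boxed{\,u^{n+1}=Z(u^n)+\Pi Mu^n+\sum_K\tau_K\,\mathcal D_{P_K}u^n.\,}\tag{2}$$
When $\kappa=0$, the update written in reference-cell coordinates does not involve $h$.

### 2.3 Statements

**Theorem 1 (all entropy inequalities).** There are $A\ge1$ and $\lambda_0>0$, depending only on $f,d,r,k$ and the base scheme, with the following property. Let $0<\lambda\le\lambda_0$, and let $u^n\in X_h$ take values in $[0,1]$. Then:

(a) At every point of $K$, $u^{n+1}$ lies between the infimum and supremum of $u^n$ over the cells within $2R+1$ layers of $K$.

(b) For every convex Lipschitz $\eta$ on $[0,1]$, there are numerical entropy fluxes $\Psi_{K,i}$ such that, for every cell,
$$\frac1{|K|}\int_K\eta(u^{n+1})\le\frac1{|K|}\int_K\eta(u^n)-\lambda\sum_i(\Psi_{K,i}-\Psi_{K-i,i}).$$
The flux $\Psi_{K,i}$ depends only on $u^n$ within $3R+1$ layers of $K$. It is consistent with the entropy flux $\psi$, where $\psi'=\eta'f'$:
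$$|\Psi_{K,i}-\psi_i(\bar u^n_K)|\le C_\lambda\operatorname{Lip}(\eta)\operatorname{osc}u^n,$$
the oscillation being taken over that stencil.

Taking $\eta(u)=\pm u$ expresses local conservation. In the next two theorems, $A$ and $\lambda$ are fixed as in Theorem 1, and $u^0\in X_h$ takes values in $[0,1]$.

**Theorem 2 (convergence).** Let $0\le U_0\le1$ be measurable, and let $\nu(\delta)=\sup_{|y|\le\delta}\|U_0(\cdot+y)-U_0\|_1$. For $h\le\delta\le1$ and all $n$,
$$\|u^n-S_{t_n}U_0\|_1\le\|u^0-U_0\|_1+2\nu(\delta)+C\frac{\sqrt{h\,t_n}}{\delta}.$$
Thus the scheme converges to the entropy solution whenever $u^0\to U_0$ in $L^1$. If $U_0\in BV$ and $\|u^0-U_0\|_1=O(h^{1/4})$, the error is $O(h^{1/4})$ on bounded time intervals.

For global accuracy we need a linearly stable base scheme:

**(S)** The components of $\hat f$ are smooth and monotone near $[0,1]^2$. The stability polynomial of the Runge–Kutta method is a Taylor polynomial of $e^z$ of degree $\equiv3\pmod4$.

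This can be arranged for every $r$. Take the Lax–Friedrichs flux and the extrapolated Euler method with step numbers $1,\dots,\ell$, where $\ell\ge r+1$ and $\ell\equiv3\pmod 4$. This is an explicit Runge–Kutta method of order $\ell$ [5, §II.9], and its stability polynomial has degree $\ell$.

Say that $U_0$ has *type $m$* if at every point some derivative of order between $1$ and $m$ is nonzero. Morse functions have type $2$. Nonconstant analytic functions on $\mathbb T^d$ have finite type.

**Theorem 3 (accuracy).**

(a) Let $W$ be smooth, and suppose $u^n=W+O(h^{r+1})$ uniformly within $2R$ layers of $K$. Then
$$\|u^{n+1}-S_{\Delta t}W\|_{L^\infty(K)}\le Ch^{\min(r,k)+1}.$$
In particular, no accuracy is lost at extrema.

(b) Assume (S), and decrease $\lambda_0$ if necessary. Let $U$ be a smooth solution on $[0,T]$ with values in $[0,1]$, and let $U_0$ have type $m$. Suppose
$$r>\gamma_0+\frac d2,\qquad \gamma_0=\begin{cases}mk,&\kappa=0,\\ m+k-1,&\kappa=h^{k-1}.\end{cases}$$
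If $\|u^0-U_0\|_\infty=O(h^{r+1})$, then $\max_{t_n\le T}\|u^n-U(t_n)\|_\infty\le Ch^k$.

(c) An $O(h^k)$ random perturbation of the data removes the type assumption. Let $(a_1,a_2)$ be uniform in $[-1,1]^2$, and let $u^0$ approximate
$$(1-h^k)U_0+h^k\Big(\tfrac12+\tfrac14a_1\cos2\pi x_1+\tfrac14a_2\sin2\pi x_1\Big)$$
uniformly to $O(h^{r+1})$. Take $m=k+d+3$ in the condition on $r$. Then, for every smooth solution with values in $[0,1]$, the error bound in (b) holds with probability at least $1-Ch$.

The required initial values exist. If $0\le W\le1$ is smooth, take $(\Pi W+\epsilon)/(1+2\epsilon)$ with $\epsilon=\|W-\Pi W\|_\infty$.

The last theorem concerns the standard schemes on $\mathbb R$. When $f'>0$, the central-upwind flux of [4] is the upwind flux, because its left-going speed vanishes. So are the Godunov, Engquist–Osher and HLL fluxes. The second-order scheme is then
$$u_j'=-\frac{f(v_j)-f(v_{j-1})}{h},\qquad v_j=u_j+\tfrac12\phi(u_j-u_{j-1},\,u_{j+1}-u_j).\tag{3}$$
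Assume that the limiter $\phi$ is Lipschitz and that
$$\min(a,b)\le\phi(a,b)\le2\min(a,b)\qquad(a,b\ge0).\tag{4}$$
This covers the generalized minmod limiter with any parameter in $[1,2]$, van Leer's limiter and superbee [22]. The reconstructed values stay within the bounds of the data, so the bound-preserving corrections of [4] are inactive.

**Theorem 4 (failure of the standard schemes).** There is a polynomial $f$, with $f'>0$ on $[0,1]$, for which the following holds. Start (3), with any limiter satisfying (4), from the exact cell averages of $\mathbf 1_{x>0}$ on the cells $((j-1)h,jh)$. Then the piecewise constant numerical solution satisfies
$$\|u_h(\cdot,t)-\mathbf 1_{x>t}\|_{L^1(\mathbb R)}\le3h\qquad(t\ge0),$$
and $\mathbf 1_{x>t}$ is not the entropy solution. The same bound holds at all time levels for forward Euler with $\lambda\max_{[0,1]}f'\le\frac12$. It also holds for every explicit strong-stability-preserving (SSP) Runge–Kutta method with $\lambda$ sufficiently small.

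## 3. Local estimates

In Sections 3 and 4, the constants $c,C>0$ are independent of $h,u,A,\lambda$ and $\kappa$. We assume that $\lambda$ is below a fixed small constant.

Equivalence of norms in finite dimensions gives, for $u\in X_h$,
$$\omega(B)\asymp\operatorname{osc}_Bu\asymp\inf_{b\in\mathbb R}\frac1{|B|}\int_B|u-b|\qquad(B=K\text{ or }P_K),\tag{5}$$
and $h\|\nabla u\|_{L^\infty(K)}\le C\omega(K)$.

**Lemma 5.** Let $W$ range over a set of smooth functions with uniformly bounded derivatives of each order, and let $h$ be bounded. Let $E_{K,i}(W)$ be the mean of $f_i(S_tW)$ over the face between $K$ and $K+i$ and over $0<t<\lambda h$. For small $\lambda$ and all $v\in X_h$,
$$\|Z(v)-S_{\lambda h}W\|_{L^\infty(K)}+|F_{K,i}(v)-E_{K,i}(W)|\le C\big(\|v-W\|_{L^\infty(P_K)}+h^{r+1}\big).$$

*Proof.* In the definition of $L_h(v)$ on a cell, replace both $f(v)$ and $\hat f$ by the degree-$r$ Taylor polynomial of $f(W)$. The quadratures are then exact, and we may integrate by parts. This gives
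$$|hL_h(v)+h\operatorname{div}f(W)|\le C(\|v-W\|_\infty+h^{r+1}),$$
with the norm taken over that cell and its neighbours.

Apply the Runge–Kutta method, without spatial discretization, to the system $W_t=-\operatorname{div}f(W)$, $Q_t=f(W)$, $Q(0)=0$. Its stages are smooth functions. By Taylor expansion and the order conditions, its one-step error in both $W$ and $Q$ is $O(\Delta t^{r+2})$.

By the displayed estimate and induction over the stages, the DG stages differ from these smooth stages by at most $C(\|v-W\|_{L^\infty(P_K)}+h^{r+1})$ wherever they influence $K$. The $W$-component gives the bound for $Z$. The $Q$-component, divided by $\Delta t$ and averaged over the face, gives the bound for $F$. ∎

From here to the end of Section 4, rescale space and time so that $h=1$. Let $u\in X_h$ take values in $[0,1]$, and put
$$z=Z(u),\qquad w=S_\lambda u,\qquad\varepsilon_K=\min\{\lambda\omega_K,J_K\}.$$
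The function $S_tu$ is BV in space and time, so its mean face fluxes $E_{K,i}(u)$ are defined. The flux defects $g_{K,i}=\lambda(E_{K,i}(u)-F_{K,i}(u))$ satisfy
$$\bar z_K-\bar w_K=\sum_i(g_{K,i}-g_{K-i,i}).\tag{6}$$
The exact evolution $w$ appears only in the proofs.

**Lemma 6.** In the norm of $L^\infty(K)$,
$$\|z-u\|\le C\lambda\omega_K,\qquad\|z-w\|\le CJ_K,\qquad|g_{K,i}|+\|(I-\Pi)Mu\|\le C\varepsilon_K.$$

*Proof.* The operator $L_h$ is local and Lipschitz, and it vanishes on constants. Hence $\|z-u\|\le C\lambda\omega_K$, and $F_{K,i}$ is within $C\omega_K$ of $f_i(\bar u_K)$. So is $E_{K,i}$, by the local maximum principle. Thus $|g_{K,i}|\le C\lambda\omega_K$. Every $B_\xi$ meeting $K$ lies in $P_K$, so also $\|Mu\|\le C\lambda\omega_K$.

It remains to prove the bounds by $J_K$. Write $q=q_K$, $\rho=\rho_K\le C$, and $\delta=\|u-q\|_{L^\infty(P_K)}\le CJ_K$. If $\rho=0$, then $\omega_K\le J_K$, and the bounds follow from the previous paragraph and the maximum principle.

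Otherwise $q(x)=W(\rho(x-x_K))$, where $W$ is a polynomial whose derivatives at $0$ are bounded by $1$. Cut $W$ off outside a large fixed ball. Lemma 5, on the mesh of size $\rho$, gives
$$\|z-S_\lambda q\|+|F_{K,i}(u)-E_{K,i}(q)|\le C(\delta+\rho^{r+1}).$$

Near $\overline K$ and for $t\le\lambda$, we have $S_t(q-\delta)\le S_tu\le S_t(q+\delta)$. The outer functions are classical solutions and satisfy $Y=\pm\delta+q(x-tf'(Y))$. For small $\lambda$, the right-hand side is $\frac12$-Lipschitz in $Y$. Hence both are within $2\delta$ of $S_tq$. This proves the bounds for $z-w$ and $g_{K,i}$.

Finally, $\|Mu-Mq\|\le C\delta$. On $P_K$ we have $|\partial^\alpha q|\le C\rho^{|\alpha|}$ for all $\alpha$. The function $Mq$ is a bounded integral combination of products of at most $k$ translates of $q$. By Leibniz's rule, its derivatives of order $r+1$ are $O(\rho^{r+1})$ on $K$. Therefore $\|(I-\Pi)Mq\|\le C\rho^{r+1}$. ∎

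## 4. Proof of Theorem 1

The following elementary lemma handles all entropies at once.

**Lemma 7.** Let $v,\chi$ be bounded functions on a probability space, with the same mean $b$. Put $D=\int|v-b|$, and suppose $\|\chi-b\|_\infty\le D/2$. Then $\chi$ lies between the essential bounds of $v$, and
$$\int\eta(\chi)\le\int\eta(v)\ \text{ for every continuous convex }\eta,\qquad\int\chi^2\le\int v^2-\tfrac34D^2.$$

*Proof.* Assume $b=0$. Then $\int v_+=\int(-v)_+=D/2$, which gives the bounds on $\chi$. For $s\ge0$,
$$\int(\pm\chi-s)_+\le(D/2-s)_+\le\int(\pm v-s)_+.$$
On a compact interval, a continuous convex function is a uniform limit of sums of an affine function and a nonnegative combination of the functions $(\pm x-s)_+$. This proves the first inequality. The second follows from $\int\chi^2\le D^2/4$ and $\int v^2\ge D^2$. ∎

Let $u^+$ be the result of applying (2) to $u$, and set $d_K=(\tau_K+\lambda\theta_K)\omega_K$.

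**Proposition 8.** If $A$ is sufficiently large and then $\lambda$ is sufficiently small, Theorem 1(a) holds. Moreover, for every convex Lipschitz $\eta$ on $[0,1]$,
$$\eta(u^+)\le\eta(w)+\sum_KG_K\quad\text{a.e.}\tag{7}$$
Each $G_K$ is supported in $P_K$, depends only on $u$ within $2R$ layers of $K$, and satisfies
$$\int G_K\le0,\qquad\|G_K\|_1\le C\lambda^{-1}\operatorname{Lip}(\eta)\,d_K.\tag{8}$$
For $\eta(u)=u^2$, we also have $\int G_K\le-c\,d_K^2$.

*Proof.*

**Step 1: separating the waves that enter through the faces.** On each cell we construct a function $v$ and constants $b$ and $0\le\beta\le C\lambda\le\frac12$. With $w^*=(1-\beta)v+\beta b$, they will satisfy
$$\int_K\big[(1-\beta)\eta(v)+\beta\eta(b)\big]\le\int_K\eta(w),\qquad\bar w^*_K=\bar w_K,\tag{9}$$
$$\|v-u\|_{L^\infty(K)}\le C\lambda\,\omega(K),\qquad\|z-w^*\|_{L^\infty(K)}\le C\varepsilon_K.\tag{10}$$
It is important that the first bound in (10) involves only the oscillation on $K$ itself.

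Suppose first that $J_K\le\lambda\omega_K$. This includes every resolved cell, since $\theta_K\le2$. The standard deviation of $q_K$ on $P_K$ is at most $C\omega(K)$. Thus $\omega_K\le J_K+C\omega(K)$, and so
$$\omega_K\le C\omega(K).\tag{11}$$
Take $\beta=0$, $v=w$ and $b=\bar w_K$. Then (9) is trivial, and Lemma 6 and (11) give (10).

Now suppose $J_K>\lambda\omega_K$. Let $K^\circ$ be the concentric cube of side $1-2\Lambda\lambda$. Define
$$1-\beta=|K^\circ|,\qquad v(x)=w\big(x_K+(1-2\Lambda\lambda)(x-x_K)\big),$$
and let $b$ be the mean of $w$ on $K\setminus K^\circ$. A change of variables and Jensen's inequality give (9).

For $x\in K^\circ$, the value $w(x)$ lies in the range of $u$ on $x+[-\Lambda\lambda,\Lambda\lambda]^d\subset K$. Hence $|v-u|\le C\lambda\|\nabla u\|_{L^\infty(K)}$ on $K$. Also $|b-u|\le C\omega_K$. Thus both $w^*$ and $z$ are within $C\lambda\omega_K=C\varepsilon_K$ of $u$, which proves (10).

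**Step 2: splitting the error into local mean-zero pieces.** Put
$$e_K=\mathbf 1_K\big[z-w^*-(\bar z_K-\bar w_K)+(\Pi-I)Mu\big]+\sum_ig_{K,i}(\mathbf 1_K-\mathbf 1_{K+i}).$$
By (6), (9), (10) and Lemma 6,
$$\int e_K=0,\qquad\|e_K\|_\infty\le C\varepsilon_K,\qquad\sum_Ke_K=z-w^*+(\Pi-I)Mu.$$
The support of $e_K$ lies in $B_\xi$ for every $\xi\in K$.

Write $Mu=\sum_KM_K$, where $M_K=\int_K\sigma(\xi)\mathcal D_{B_\xi}u\,d\xi$. Each $M_K$ has mean zero, is supported in $P_K$, and is bounded by $C\lambda\theta_K\omega_K$.

If $\omega_K=0$, then $e_K$, $M_K$ and $\tau_K$ vanish. We omit such cells from the $\xi$-integrals below. For $\xi$ in any other cell $K$, define a cube, a weight and an error by
$$(B,p,e)=\begin{cases}(B_\xi,\ \sigma(\xi),\ e_K),&K\text{ resolved},\\(P_K,\ \tau_K,\ e_K+M_K),&\text{otherwise}.\end{cases}$$
Since $|K|=1$, the scheme (2) becomes
$$u^+=w^*+\int\big(p\,\mathcal D_Bu+e\big)\,d\xi.\tag{12}$$

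In both cases $K\subset B\subset P_K$, the function $e$ is supported in $B$ and has mean zero, and
$$\inf_{s\in\mathbb R}\frac1{|B|}\int_B|u-s|\ge c\,\omega_K,\qquad\|e\|_\infty\le C(\lambda+A^{-1})\,p\,\omega_K,\tag{13}$$
$$p\,\omega_K\asymp d_K,\qquad 0<p\le CA\lambda.\tag{14}$$
For an unresolved cell, these follow from (5) and the identity $\tau_K\omega_K=A(\varepsilon_K+\lambda\theta_K\omega_K)$.

For a resolved cell, (5) and (11) give the first bound in (13). They also give $\omega(B_\xi)\asymp\omega_K$, and hence $p\asymp\lambda\theta_K$. Therefore
$$\|e\|_\infty\le CJ_K\le C\lambda^2\theta_K\omega_K\le C\lambda\,p\,\omega_K.$$

**Step 3: the convex decomposition.** Regard $\beta,b,v$ as functions on the whole torus. For each $\xi\in K$, define on $B$
$$\chi=v+\frac{\bar u_B-u+e/p}{1-\beta}.$$
Let $\mu$ be the probability measure on $B$ proportional to $(1-\beta)\,dx$. Then $\chi$ and $v$ have the same $\mu$-mean. Furthermore,
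$$\chi-\bar u_B=(v-u)+\frac{\beta(\bar u_B-u)+e/p}{1-\beta}.$$

Every cell $L\subset P_K$ has $\omega(L)\le C\omega_K$. So (10) gives $|v-u|\le C\lambda\omega_K$ on $B$. Together with (13), this yields
$$\|\chi-\bar u_B\|_\infty\le C(\lambda+A^{-1})\omega_K,\qquad\inf_s\int|v-s|\,d\mu\ge(c-C\lambda)\omega_K.$$
The constants do not depend on $A$ or $\lambda$. Choose $A$ large and then $\lambda$ small. Lemma 7 then applies to $v,\chi$ on $(B,\mu)$, with $D\ge c\,\omega_K$.

By (14), after decreasing $\lambda$ further, $\Theta(x):=\int p\,\mathbf 1_B(x)\,d\xi\le1$. Identity (12) now expresses $u^+(x)$ as a convex combination:
$$u^+=\beta b+(1-\beta)\Big[(1-\Theta)v+\int p\,\mathbf 1_B\,\chi\,d\xi\Big].\tag{15}$$
Each $\chi$ lies within the bounds of $v$ on $B$. On each cell, $v$ and $b$ lie within the bounds of $w$. The local maximum principle for $S_\lambda$ therefore gives Theorem 1(a).

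**Step 4: entropies.** Jensen's inequality applied to (15) gives (7), with
$$G_K=\mathbf 1_K\big[\beta\eta(b)+(1-\beta)\eta(v)-\eta(w)\big]+\int_Kp\,(1-\beta)\mathbf 1_B\big[\eta(\chi)-\eta(v)\big]d\xi.$$
Both terms have nonpositive integral, by (9) and Lemma 7.

The second term has $L^1$ norm at most $C\operatorname{Lip}(\eta)d_K$. The first has norm at most $C\operatorname{Lip}(\eta)\omega_K$. It vanishes unless $J_K>\lambda\omega_K$, and in that case $d_K\ge\lambda\omega_K$. This proves (8).

For $\eta(u)=u^2$, Lemma 7 and (14) give $\int G_K\le-c\,d_K\omega_K\le-c'd_K^2$, provided $A\lambda\le1$. ∎

*Proof of Theorem 1(b).* The exact BV solution satisfies
$$\int_K\eta(w)\le\int_K\eta(u)-\lambda\sum_i(\Psi^0_{K,i}-\Psi^0_{K-i,i}).$$
Here $\Psi^0_{K,i}$ is the mean of the trace of $\psi_i(S_tu)$ from the upper side of the face. To see this, integrate the entropy inequality over $K+(\epsilon,\dots,\epsilon)$ and let $\epsilon\downarrow0$. These fluxes are local and consistent.

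Put $\tilde G_K=G_K-(\int G_K)\mathbf 1_K$. Then $\tilde G_K\ge G_K$ and $\int\tilde G_K=0$. For each cell $L\subset P_K$, send the signed amount $\int_L\tilde G_K$ from $K$ to $L$ along a fixed lattice path in $P_K$. The net inflow into every cell $L$, including $L=K$, is then $\int_L\tilde G_K$.

Sum these flows over $K$, divide by $\lambda$, and add the result to $\Psi^0$. Integrating (7) over a cell gives the required inequality. Locality and consistency follow from Proposition 8 and $d_K\le C\omega_K$. ∎

## 5. Proof of Theorem 2

Return to cells of side $h$. Constants may now depend on $A$ and $\lambda$. Proposition 8 with $\eta(u)=u^2$, together with $\|S_tu\|_2\le\|u\|_2$, gives
$$\sum_{n\ge0}\sum_Kh^d(d_K^n)^2\le C.\tag{16}$$

Let $U(t)=S_tU_0$, and let $\zeta_\delta\ge0$ be a standard mollifier of radius $\delta$. Define
$$\mathcal E_n=\iint\zeta_\delta(x-y)\,|u^n(x)-U(y,t_n)|\,dx\,dy.$$
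Contraction and translation invariance give two facts. First, $\mathcal E_n$ is within $\nu(\delta)$ of $\|u^n-U(t_n)\|_1$. Second,
$$\iint\zeta_\delta(x-y)\,|S_{\Delta t}u^n(x)-U(y,t_{n+1})|\,dx\,dy\le\mathcal E_n.$$

Fix $y$. Apply (7) with $\eta=|\cdot-\,U(y,t_{n+1})|$, and multiply by $\varphi=\zeta_\delta(\cdot-y)$. By (8),
$$\int\varphi G_K\le\int(\varphi-\varphi(x_K))G_K\le Ch^dd_K^n\operatorname{osc}_{P_K}\varphi.$$
For $\delta\ge h$, we have $\int\operatorname{osc}_{P_K}\zeta_\delta(\cdot-y)\,dy\le Ch/\delta$. Therefore
$$\mathcal E_{n+1}\le\mathcal E_n+\frac{Ch}\delta\sum_Kh^dd_K^n.$$
Sum over the time steps, and use Cauchy–Schwarz and (16). The result is
$$\mathcal E_n\le\mathcal E_0+\frac{Ch\sqrt n}{\delta}\le\mathcal E_0+\frac{C'\sqrt{ht_n}}{\delta},$$
which proves the estimate. Take $\delta=h^{1/4}$ for the remaining assertions. ∎

## 6. Proof of Theorem 3

Constants may now also depend on the smooth solution and on $T$.

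### Part (a)

Let $W$ be smooth. Comparing $q_K$ with the Taylor polynomial of $W$ shows that
$$\|u-W\|_{L^\infty(P_K)}\le\delta\le1\quad\Longrightarrow\quad J_K\le C(\delta+h^{r+1}).\tag{17}$$
For the term $\rho_K^{r+1}$, this uses $|h^{|\alpha|}\partial^\alpha q_K(x_K)|\le C(h^{|\alpha|}+\delta)$ and $(r+1)/|\alpha|\ge1$.

Next,
$$MW(x)=\int_{[-2,2]^d}\sigma(x+h\zeta)\big(\bar W_{B_{x+h\zeta}}-W(x)\big)\,d\zeta.$$
Since $k-1$ is even, this extends to a smooth function of $(x,h)$ near $h=0$. It is $O(h^k)$, and the substitution $\zeta\mapsto-\zeta$ shows that it is even in $h$. Since $k$ is odd,
$$MW=O(h^{k+1}).\tag{18}$$

The definitions give $\tau_K\omega_K\le A(1+\lambda^{-1})J_K$ for every cell. Under the hypothesis of (a), the last term of (2) is therefore $O(h^{r+1})$, by (17). Also $Mu^n=MW+O(h^{r+1})$. Lemma 5 and (18) complete the proof. ∎

### Part (b)

We show that every cell remains resolved. Put $Y(u)=Z(u)+\Pi Mu$.

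**Step 1: a modified solution.** We construct
$$V=U+\sum_{j=k}^{r-1}h^jU_j,\qquad U_j(\cdot,0)=0,$$
with smooth $U_j$ independent of $h$, such that
$$V(t+\lambda h)-S_{\lambda h}V(t)-MV(t)=O(h^{r+1}).\tag{19}$$

For small $h$, the left-hand side is smooth in $(x,t,h)$, because $S_{\lambda h}$ acts by characteristics. For $V=U$ it is $O(h^{k+1})$, by (18).

Suppose it equals $h^{j+1}g(x,t)+O(h^{j+2})$ for some $j\ge k$. Adding $h^jU_j$ to $V$ changes it by
$$\lambda h^{j+1}\big(\partial_tU_j+\operatorname{div}(f'(U)U_j)\big)+O(h^{j+2}),$$
since the change in $MV$ is $O(h^{j+k})$. Choose $U_j$ to solve the linear equation
$$\partial_tU_j+\operatorname{div}(f'(U)U_j)=-g/\lambda.\tag{20}$$
Induction on $j$ proves (19). By Lemma 5,
$$\|Y(\Pi V(t_n))-\Pi V(t_{n+1})\|_\infty\le Ch^{r+1}.\tag{21}$$

**Step 2: a lower bound on the oscillation.** The flow $X_t$ of the smooth vector field $f'(U)$ is a diffeomorphism, and $U(X_t(x),t)=U_0(x)$. Thus $U(\cdot,t)$ has type $m$.

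By compactness, $\sum_{1\le|\alpha|\le m}|\partial^\alpha V|\ge c$ for small $h$. Expand $V$ to degree $m$ on a cell and use equivalence of norms. This gives
$$\operatorname{osc}_KV(t_n)\ge ch^m\qquad\text{for all }K\text{ and all }t_n\le T.\tag{22}$$

**Step 3: stability.** We claim that, if $v\in X_h$ and $\|v-U(t)\|_\infty=O(h)$, then
$$\|DY(v)\|_{L^2\to L^2}\le1+Ch.\tag{23}$$

All Runge–Kutta stages starting from $v$ are also within $O(h)$ of $U(t)$. At each stage, therefore, $hDL_h=\mathcal A+O(h)$ in operator norm. Here $\mathcal A$ is $h$ times the exactly integrated linear DG operator with flux $f'(U(t))y$ and numerical flux
$$f_i'(U)\frac{y^-+y^+}2-\frac{\alpha_i}2(y^+-y^-),\qquad\alpha_i=(\partial_1\hat f_i-\partial_2\hat f_i)(U,U)\ge0.$$
Quadrature contributes only $O(h)$, because it is exact for constant coefficients.

The norm of $\mathcal A$ is bounded in terms of $f,\hat f,r,d$. Integration by parts gives
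$$(\mathcal Ay,y)=-\frac h2\int\operatorname{div}\big(f'(U)\big)\,y^2-\frac h2\sum_{\text{faces}}\int\alpha_i(y^+-y^-)^2\le C_1h\|y\|_2^2.$$

We use the following theorem of Sun and Shu [21, §4]. If $\mathcal R$ is a Taylor polynomial of $e^z$ of degree $\equiv3\pmod4$, there is $c_*>0$, depending only on the degree, such that $\|\mathcal R(N)\|_2\le1$ for every real matrix with $N+N^{\mathsf T}\le0$ and $\|N\|_2\le c_*$.

Apply this to $N=\lambda(\mathcal A-C_1hI)$, with $\lambda$ and $h$ small. Since $DZ(v)=\mathcal R(N)+O(h)$, we obtain $\|DZ(v)\|\le1+Ch$.

The oscillation of $v$ on each $B_\xi$ is $O(h)$. Differentiating $M$ therefore gives
$$|DM(v)y|(x)\le Ch^{k-1}\Big(|y(x)|+h^{-d}\int_{|x'-x|_\infty\le4h}|y(x')|\,dx'\Big).$$
So $\|DM(v)\|\le Ch^{k-1}$, and (23) follows.

**Step 4: induction in time.** Choose $\gamma$ with $\gamma_0<\gamma<r-d/2$. Note that $\gamma>m$ and $\gamma>k$. Let $y^n=u^n-\Pi V(t_n)$, so that $y^0=O(h^{r+1})$.

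Suppose $\|y^j\|_\infty\le h^\gamma$ for all $j\le n$. At these time levels, (22) and (17) give
$$\omega_K\ge ch^m,\qquad\theta_K\omega_K\ge ch^{\gamma_0},\qquad J_K\le Ch^\gamma.$$
For small $h$, every cell is therefore resolved, and $u^{j+1}=Y(u^j)$. By (21) and (23),
$$\|y^{j+1}\|_2\le(1+Ch)\|y^j\|_2+Ch^{r+1}.$$
Gronwall's inequality gives $\|y^{n+1}\|_2\le Ch^r$ as long as $t_{n+1}\le T$. The inverse inequality then gives $\|y^{n+1}\|_\infty\le Ch^{r-d/2}\le h^\gamma$, which closes the induction.

Since $\Pi V-U=O(h^k)$, part (b) follows. ∎

### Part (c)

In Step 1, give $U_k$ the initial value
$$\tfrac12-U_0+\tfrac14(a_1\cos2\pi x_1+a_2\sin2\pi x_1).$$
Then $V(0)$ is the perturbed datum. All $U_j$ depend smoothly on $a=(a_1,a_2)$, and Steps 1, 3 and 4 hold uniformly in $a$. Only (22) needs a new proof.

The functions $W_i=\partial U_k/\partial a_i$ solve the homogeneous version of (20). Thus
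$$W_i(X_t(x),t)\det DX_t(x)=W_i(x,0).$$
The vector $(W_1,W_2)$ is therefore nonzero, and its polar angle at $X_t(x)$ is $2\pi x_1$. In particular, $\nabla W_1$ and $\nabla W_2$ never vanish together.

By compactness, for each $(x_K,t_n)$ there are indices $i,l$ such that $|\partial_{a_i}\partial_{x_l}V|\ge ch^k$ for all $a$. Consequently,
$$\mathbb P\big(|\nabla V(x_K,t_n)|\le h^{k+d+2}\big)\le Ch^{d+2}.$$
There are $O(h^{-d-1})$ pairs $(K,n)$. So, with probability at least $1-Ch$, we have $h|\nabla V(x_K,t_n)|\ge h^m$ for all of them. Taylor expansion to degree $m$ and equivalence of norms give (22). ∎

## 7. Proof of Theorem 4

**The flux.** Define
$$f_*(u)=\begin{cases}\min\{5u,\ 2/5\},&0\le u<\frac12,\\(4+u)/5,&\frac12\le u\le1.\end{cases}$$
This function is nondecreasing, and $f_*(0.45)=0.4$. Hence there is $f\in C^1[0,1]$ with
$$f(0)=0,\quad f(1)=1,\quad f'>0,\quad f'(0)>5,\quad f'(1)<\tfrac15,$$
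$$f>f_*\text{ on }(0,1),\qquad f(0.45)<0.45.$$
Because $f_*$ is upper semicontinuous, these conditions imply
$$f(u)\ge f_*(u)+c\,u(1-u)\tag{24}$$
for some $c>0$. They also persist under small $C^1$ perturbations that fix the endpoint values. Replacing $f$ by a Bernstein polynomial of high degree, we may assume that it is a polynomial. Let $L=\max_{[0,1]}f'$.

The jump from $0$ to $1$ has speed $1$. Oleinik's entropy condition for this jump requires $f(u)\ge u$ on $[0,1]$, which fails at $u=0.45$. So $\mathbf 1_{x>t}$ is not an entropy solution.

**A barrier.** Rescale to $h=1$, and define
$$\Phi(s)=\begin{cases}0.1\,e^{4s+3},&s\le-\frac34,\\0.4\,(1+s),&-\frac34\le s\le0,\\s+0.1+0.3\,e^{-s},&s\ge0.\end{cases}$$
This function is convex, and $\Phi(s)\ge(s+0.1)_+$. Write $\Phi'$ for its left derivative.

Let $\Sigma(t)$ be the set of nondecreasing sequences in $[0,1]$, vanishing for $j\le0$, whose partial sums $m_j=\sum_{i\le j}u_i$ satisfy
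$$j-t\le m_j\le\Phi(j-t-0.1)\qquad(j\in\mathbb Z).$$
The initial data belong to $\Sigma(0)$. We show that one time step maps $\Sigma(t)$ into $\Sigma(t+\lambda)$.

**A lower bound for the reconstructed value.** Let $u\in\Sigma(t)$. Put $s=j-t-0.1$ and $g=\Phi(s)-m_j\ge0$. We claim that
$$v_j\ge\Gamma(s)-\tfrac32g,\qquad\Gamma(s)=\begin{cases}0.8\,\Phi(s),&s\le0,\\ \frac12,&0<s\le1,\\1-0.3(e-1)e^{-s},&s>1.\end{cases}\tag{25}$$

In all cases, $v_j\ge u_j\ge\Phi(s)-\Phi(s-1)-g$. For $s>1$ this proves (25). For $s\le0$ it also proves (25), because $\Phi(s-1)/\Phi(s)$ is nondecreasing on that range and equals $1/(4e)<0.2$ at $s=0$.

For $0<s\le1$, use the lower bound in (4) and $u_{j-1}\le m_{j-1}$:
$$v_j\ge\min\Big\{\tfrac32m_j-2m_{j-1},\ \tfrac12(m_{j+1}-m_{j-1})\Big\}.$$
On this range, $\Phi(s)\ge0.4+0.7s$ and $\Phi(s-1)\le0.04+0.4s$. The first entry of the minimum is therefore at least $0.52+0.25s-\frac32g$. The second is at least $\frac12(1.06+0.6s)$. This proves (25).

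**A lower bound for the flux.** We have $f_*(\Gamma)\ge\Phi'$ on each range:

- For $s\le0$, both sides equal $\min\{4\Phi,0.4\}$.
- For $0<s\le1$, we have $f_*(\frac12)=0.9>1-0.3/e\ge\Phi'$.
- For $s>1$, we have $f_*(\Gamma)=1-0.06(e-1)e^{-s}\ge1-0.3e^{-s}$.

Let $\Omega(s)=\min\{e^{4s},e^{-s}\}$. Then $\Gamma(1-\Gamma)\ge c\,\Omega$. By (24) and (25),
$$f(v_j)\ge\Phi'(s)+c\,\Omega(s)-\tfrac32Lg.\tag{26}$$

**Invariance.** For nondecreasing data, (4) gives $u_j\le v_j\le u_{j+1}$ and $0\le v_j-v_{j-1}\le2(u_j-u_{j-1})$. So an Euler step with $\lambda L\le\frac12$ puts the new value of $u_j$ in $[u_{j-1},u_j]$. It therefore preserves monotonicity, the bounds, and the zero values for $j\le0$. An SSP Runge–Kutta step is built from convex combinations of Euler steps, so it does the same for small $\lambda$.

In either case $m_j^{\rm new}=m_j-\lambda F_j$, where $F_j\in[0,1]$ is a convex combination of the stage fluxes. This preserves the lower bound on $m_j$.

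For Euler, $F_j=f(v_j)$. For a Runge–Kutta method, Lipschitz continuity gives
$$|F_j-f(v_j)|\le C\lambda(u_{j+l}-u_{j-l})$$
for a fixed $l$. If $s\le0$, then $u_{j+l}\le\Phi(s+l)\le Ce^{4s}$. If $s\ge0$, then
$$1-u_{j-l}\le\Phi(s-l-1)-(s-l-0.9)\le Ce^{-s}.$$
Thus $|F_j-f(v_j)|\le C\lambda\Omega(s)$, with $C=0$ for Euler.

By convexity of $\Phi$ and (26),
$$\Phi(s-\lambda)-m_j^{\rm new}\ge g-\lambda\Phi'(s)+\lambda F_j\ge\big(1-\tfrac32\lambda L\big)g+\lambda(c-C\lambda)\Omega(s).$$
This is nonnegative under the stated restrictions on $\lambda$, which proves invariance.

The semi-discrete scheme is a locally Lipschitz differential equation in $\ell^\infty$, and its solution is the limit of the Euler approximations. Since $\Sigma(t)$ is closed, that solution also belongs to $\Sigma(t)$.

**Conclusion.** For $u\in\Sigma(t)$, we have $m_j-(j-t)\to0$ as $j\to\infty$. Hence $\int_t^\infty(1-u_h)\,dx=\int_{-\infty}^tu_h\,dx$, and
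$$\|u_h-\mathbf 1_{x>t}\|_1\le2m_{\lceil t\rceil}\le2\Phi(0.9)<3.$$
Scaling back gives the bound $3h$. ∎
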